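\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\V{\mathbb{V}}
\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\F{\mathcal{F}}
\newcommand\Cc{\mathcal{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\tf{\mathfrak{t}}
\newcommand\kf{\mathfrak{k}}
\newcommand\SF{\mathrm{SF}}
\newcommand\bc{\mathrm{bc}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\pa{\partial}
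\newcommand\ot{\otimes}

\title{Logarithmic Modules for Higgsless Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be the vertex operator super-algebra of an interacting four-dimensional $\mathcal N=2$ superconformal gauge theory whose Higgs branch is a point. Chen, Deb and Rastelli listed these theories and conjectured that $\V$ is strongly finite and not rational. Non-rationality was known for two theories. We prove it for all the others, namely the orthosymplectic quivers of type $D_{2N}$, $E_7$, $E_8$ and the $USp(8)\times SO(6)$ theory, by constructing modules on which $L_0$ has Jordan blocks. No finiteness property of $\V$ is assumed.

The modules come from an embedding of $\V$ into symplectic fermions tensored with $bc$-systems. It is obtained in two steps: 1) Around a Lagrangian gauge orbit, the BRST complex reduces to the ghosts of the stabiliser with a residual differential. 2) Each of the above theories has a Lagrangian orbit whose stabiliser contains a central torus and whose residual differential is zero.
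\end{abstract}

\tableofcontents

\section{Introduction and summary}

Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees attached a vertex operator super-algebra (VOSA) to each four-dimensional $\mathcal N=2$ superconformal field theory \cite{BLLPRR}. Its associated variety is conjectured to be the Higgs branch \cite{BR}. Theories whose Higgs branch is a point are called \emph{Higgsless}, and they are therefore expected to produce $C_2$-cofinite VOSAs.

For a gauge theory the construction is purely algebraic. The input is a semi-simple complex Lie algebra $\g$ and a symplectic representation $R$, subject to an anomaly cancellation condition. The output $\V=\V(\g,R)$ is the relative BRST cohomology of the $\beta\gamma$-system on $R$ (Section \ref{sec:BRST}).

The interacting Higgsless gauge theories were determined, up to dualities, by Chen, Deb and Rastelli \cite{CDR} and by Chen and Deb \cite{CD}. There are three sporadic theories,
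\begin{equation}\label{eq:sporadic}
(\mathfrak{sp}_4,\,\mathbf{16})\ ,\qquad
\big(\mathfrak{sl}_3\oplus\mathfrak{sl}_2,\,(\mathbf 8,\mathbf 2)\big)\ ,\qquad
\big(\mathfrak{sp}_8\oplus\mathfrak{so}_6,\,(\mathbf{48},\mathbf 1)\oplus(\mathbf 8,\mathbf 6)\big)\ .
\end{equation}
In addition, for each of the Dynkin diagrams $D_{2N}$ ($N\ge2$), $E_7$ and $E_8$ there is a quiver theory with alternating orthogonal and symplectic nodes (Section \ref{sec:quivers}). It is conjectured in \cite{CDR} that all the resulting VOSAs are strongly finite but not rational. Few families with these two properties are known.

For the first two theories in \eqref{eq:sporadic}, non-rationality was deduced from the modular behaviour of the supercharacter in \cite{CDR}, and an assumption on strong generators made there was removed in \cite{CD}. For the other theories, the same argument is conditional on $C_2$-cofiniteness and on conjectured character formulas \cite{CD}. Free field realisations have been proposed as well \cite{CDR,CD,Mac}. This leaves two questions, both raised in \cite{CD}:
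\begin{itemize}
\item[Q1)] Do the remaining VOSAs embed into systems of free fermions, and can this be derived from the gauge theory?
\item[Q2)] Do they have indecomposable modules on which $L_0$ is not diagonalisable?
\end{itemize}

Write $\SF$ for one pair of symplectic fermions and $\bc_j$ for the $bc$-system with weights $(j,1-j)$. Our first main result answers Q1.

\begin{theorem}\label{thm:main1}
For each theory in the table
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|l}
theory & $\mathbb F$\\ \hline
$D_{2N}$, $N\ge2$ & $\SF\ot\bigotimes_{j=2}^{N-1}\bc_j\ot\bc_N^{\ot(N+1)}$\\
$E_7$ & $\SF\ot\bc_3\ot\bc_4\ot\bc_5^{\ot4}$\\
$E_8$ & $\SF\ot\bc_4\ot\bc_6\ot\bc_7\ot\bc_8^{\ot4}$\\
$USp(8)\times SO(6)$ & $\SF^{\ot2}\ot\bc_4$
\end{tabular}
\end{center}
there is an embedding of vertex super-algebras $\V\to\mathbb F$. It maps the stress tensor of $\V$ to that of $\mathbb F$, up to a second derivative.
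\end{theorem}

The symplectic fermion factor then answers Q2 (Section \ref{sec:log}).

\begin{theorem}\label{thm:main2}
Each VOSA in Theorem \ref{thm:main1} has an indecomposable module, with weights bounded below and finite-dimensional generalised weight spaces, on which $L_0$ has a Jordan block of size two (size three for $USp(8)\times SO(6)$). In particular, it is not rational.
\end{theorem}

Together with the two known cases, this proves the non-rationality part of the conjecture of \cite{CDR} for the whole list. The other part, $C_2$-cofiniteness, is neither used nor proved here. We also do not determine the image of the embedding. In particular, we do not prove the identification of the quiver VOSAs with extended Feigin--Tipunin algebras proposed in \cite{CDR}.

\medskip

Let us outline the method. Free field realisations are usually found at a generic point of the Higgs branch, where each unbroken $U(1)$ contributes a pair of symplectic fermions \cite{BMR,BMPR}. For Higgsless theories, Chen and Deb suggested expanding the BRST charge around an unstable zero of the moment map instead. In several examples, among them $USp(8)\times SO(6)$, they read off the expected free fields from the stabiliser \cite[Sect.\,3.5]{CD}.

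In Section \ref{sec:expansion} we carry out such an expansion to all orders, for a zero $x$ whose orbit is Lagrangian. What remains is the ghost system of the stabiliser, with a shifted stress tensor and a residual differential $Q'$. If $Q'=0$, then $\V$ embeds into free fermions (Theorem \ref{thm:embedding}). The problem is thus to find $x$ and to control $Q'$ to all orders.

For the quivers we take two copies of a truncated projective module over the preprojective algebra. A reflection in the plane of the two copies acts by $-1$ on the stabiliser, and this forces $Q'=0$ (Section \ref{sec:quivers}). For $USp(8)\times SO(6)$ we show that $Q'\neq0$ would produce a BRST charge for a constraint of weight four, and that no such charge exists (Section \ref{sec:sporadic} and Appendix \ref{app}).

\section{Free fields and BRST cohomology}

We write $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$, and $\pa$ for the translation operator. Brackets are super-brackets. Zero modes $u_{(0)}$ are derivations of all products, and $[u_{(0)},v_{(0)}]=(u_{(0)}v)_{(0)}$.

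\subsection{Free fields}

By a \emph{free field algebra} we mean a tensor product of finitely many $\beta\gamma$- and $bc$-systems. As a $\Cb[\pa]$-module it is the space of differential super-polynomials in the generators. Monomials in the generators are understood to be Wick ordered. The following lemma is standard.

\begin{lemma}\label{lem:zero}
In a free field algebra, $\ker\pa=\Cb\one$. If $u_{(0)}=0$, then $u$ is a total derivative plus a multiple of $\one$.
\end{lemma}

\begin{proof}
The first claim is clear. For a generator $\phi$, skew-symmetry gives
\[
u_{(0)}\phi=\pm\sum_{n\ge0}\tfrac1{n!}(-\pa)^n\phi_{(n)}u\ .
\]
Up to a sign, this is the variational derivative of $u$ with respect to the generator dual to $\phi$. We may assume that $u$ has polynomial degree $k>0$. By Euler's identity and integration by parts, $ku\equiv\sum_\psi\psi\,\delta u/\delta\psi=0$ modulo total derivatives.
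\end{proof}

The algebra $\bc_j$ has odd generators with $b(z)c(w)\sim(z-w)^{-1}$ and stress tensor $(1-j)\,\pa b\,c-j\,b\,\pa c$. The fields $b$ and $c$ are primary of weights $j$ and $1-j$, and they have ghost numbers $-1$ and $1$. Only finitely many creation modes have non-positive weight, and they are odd. Hence the weights of $\bc_j$ are bounded below and its weight spaces are finite-dimensional.

\subsection{Symplectic fermions}\label{sec:SF}

The facts in this section go back to \cite{Kausch}. For the embedding into fermions with shifted stress tensor and for the action of $L_0$ on induced modules, see also \cite[Sect.\,3.2\,\&\,4]{DR}.

The kernel of $b_{(0)}$ in $\bc_1$ is the symplectic fermion VOSA $\SF$. It is freely generated by $\eta^+=\pa c$ and $\eta^-=b$, with $[\eta^-_m,\eta^+_n]=m\,\delta_{m+n,0}$. Its stress tensor $\eta^+\eta^-$ is that of $\bc_1$ and has central charge $-2$. The Lie algebra $\mathfrak{sl}_2$ acts on $\SF$ by derivations, with $\eta^\pm$ forming a doublet. The Cartan generator is the ghost number, and the raising operator is a non-zero multiple of $(c\,\pa c)_{(0)}$.

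Let $\mathbb P$ be the $\SF$-module induced from the exterior algebra $\Lambda(\eta_0^+,\eta_0^-)$, on which positive modes act as zero. On $\mathbb P$ one has
\begin{equation}\label{eq:L0}
L_0=\eta^+_0\eta^-_0+(\text{total mode number})\ .
\end{equation}

\subsection{The BRST complex}\label{sec:BRST}

Let $G$ be a connected semi-simple complex group with Lie algebra $\g$, and let $(R,\omega)$ be a symplectic representation. Let $\A$ be the free field algebra with even generators $\gamma(v)$, $v\in R$, and odd generators $b(a)$, $a\in\g$, and $c(\xi)$, $\xi\in\g^*$, where
\[
\gamma(v)_{(0)}\gamma(w)=\omega(v,w)\one\ ,\qquad b(a)_{(0)}c(\xi)=\xi(a)\one\ .
\]
Its stress tensor $T$ gives $\gamma,b,c$ the weights $\frac12,1,0$. The action of $a\in\g$ is the zero mode of the usual quadratic current $J_a=J^\gamma_a+J_a^{\mathrm{gh}}$. For a basis $\{a_i\}$ of $\g$ with dual ghosts $c^i$, the BRST charge is
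\[
Q=\Big(\sum_i c^i\big(J^\gamma_{a_i}+\tfrac12J^{\mathrm{gh}}_{a_i}\big)\Big)_{(0)}\ .
\]
We assume that the anomaly cancels, that is, that the $J_a$ have level zero. Then $Q^2=0$, $QT=0$ and $Qb(a)=J_a$. Following \cite{FGZ,BLLPRR}, put
\[
\Cc=\big\{u\in\A\,\big|\,b(a)_{(0)}u=0=(J_a)_{(0)}u\text{ for all }a\in\g\big\}\ ,\qquad
\V=H(\Cc,Q)\ .
\]
All ghost numbers are kept in $\V$.

\begin{lemma}\label{lem:simple}
$\V$ is simple.
\end{lemma}

\begin{proof}
The algebra $\Cc$ consists of the $G$-invariants in the tensor product of the $\beta\gamma$-system with $\SF^{\ot\dim\g}$. This tensor product has finite-dimensional weight spaces and a non-degenerate invariant bilinear form. Up to a phase, the form is given in weight $w$ by
\[
(u,v)\,\one=\sum_{k\ge0}\tfrac1{k!}\,(L_1^ku)_{(2w-k-1)}v\ ,
\]
cf.\ \cite{Li}. It is $G$-invariant, so it is non-degenerate on $\Cc$. Since $Q$ is a derivation commuting with $L_1$, we have $(Qu,v)=\pm(u,Qv)$. The form therefore descends to a non-degenerate form on $\V$. The displayed formula now shows that every non-zero ideal of $\V$ contains $\one$.
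\end{proof}

\section{Expansion around a Lagrangian orbit}\label{sec:expansion}

Let $x\in R$ be a zero of the moment map, that is, $\omega(ax,x)=0$ for all $a\in\g$. Then $\g x$ is isotropic, so the stabiliser $\h\subset\g$ of $x$ has dimension at least $\dim\g-\frac12\dim R$. In this section we assume:
\begin{enumerate}
\item[(L1)] $\g x$ is Lagrangian, that is, $\dim\h=\dim\g-\frac12\dim R$.
\item[(L2)] There is a semi-simple $\nu\in\g$, with integer eigenvalues on $\g$ and $R$, such that $\nu x=x$.
\item[(L3)] A reductive group $S$ acts by automorphisms of $(\g,R,\omega)$ and fixes $x$ and $\nu$. Its identity component acts as a torus of $G$, whose Lie algebra $\tf$ is central in $\h$.
\end{enumerate}
Choose a complement $\m$ of $\h$ in $\g$ which is stable under $\nu$ and $S$. Then
\[
\A=\K\ot\F\ ,
\]
where $\K$ is generated by $\gamma(R)$, $b(\m)$, $c(\h^\perp)$, and $\F$ by $b(\h)$, $c(\m^\perp)$. By (L3), $\F$ is contained in the $\tf$-invariants $\A^\tf$.

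Let $\pi:\A\to\F$ be the map which takes the constant term in the factor $\K$, and put $\A'=\ker\pi$. The map $\pi$ commutes with $\pa$ and with all modes of $\F$. As $Y(k,z)\one=e^{z\pa}k$ for $k\in\K$, we also have
\begin{equation}\label{eq:pi}
\pi(v_{(n)}u)=\pi(v)_{(n)}u\qquad\text{for }v\in\A\ ,\ u\in\F\ .
\end{equation}

\subsection{The shifted complex}

Let $\eps$ be a formal variable. We extend all products and linear maps coefficientwise to Laurent series. The automorphism $\sigma=\exp(-\eps^{-1}\gamma(x)_{(0)})$ of $\A[\eps^{\pm1}]$ fixes the ghosts and maps $\gamma(v)$ to $\gamma(v)+\eps^{-1}\omega(v,x)$. It maps $J_a^\gamma$ to $J_a^\gamma+\eps^{-1}\gamma(ax)$; there is no term in $\eps^{-2}$ because $\omega(ax,x)=0$. Thus
\begin{equation}
Q_\eps:=\eps\,\sigma Q\sigma^{-1}=Q_0+\eps\,Q\ ,\qquad
Q_0=\Big(\sum_ic^i\,\gamma(a_ix)\Big)_{(0)}\ .
\end{equation}
The operator $Q_0$ acts only on the factor $\K$. On generators,
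\[
Q_0b(a)=\gamma(ax)\ ,\qquad Q_0\gamma(v)=\sum_i\omega(a_ix,v)\,c^i\ ,\qquad Q_0c^i=0\ .
\]
By (L1), the sequence $0\to\m\to R\to\h^\perp\to0$ given by these maps is exact. As a complex, $\K$ is the super-symmetric algebra on countably many copies of this sequence. Consequently
\begin{equation}\label{eq:acyclic}
Q_0\F=0\qquad\text{and}\qquad(\A',Q_0)\text{ is an acyclic subcomplex}\ .
\end{equation}

Next we shift the stress tensor,
\begin{equation}\label{eq:Tshift}
T'=T-\tfrac12\,\pa J_\nu=T-\tfrac12\,Q\,\pa b(\nu)\ .
\end{equation}
In the rest of this section, \emph{degree} means the eigenvalue of $\nu$, and \emph{weight} refers to $T'$. The generators are primary for $T'$, and the new weight is the old one plus half the degree. On $\Cc$ the two weights agree. The field $\gamma(x)$ is primary of weight one, so $\sigma T'=T'$ and $Q_\eps T'=0$. We assign degree one, weight zero and ghost number zero to $\eps$. Then $\sigma$ preserves all three gradings, while $Q_\eps$ preserves the weight and raises the other two by one.

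The element $T_\F=\pi(T')$ is a stress tensor for $\F$. If $\nu$ has eigenvalues $k_1,\dots,k_d$ on $\h$, then
\begin{equation}\label{eq:F}
\F=\bc_{1+k_1/2}\ot\cdots\ot\bc_{1+k_d/2}\ .
\end{equation}
We order the factors so that the first $\ell=\dim\tf$ of them belong to a basis $t_1,\dots,t_\ell$ of $\tf$. These factors are copies of $\bc_1$.

\subsection{The residual differential}

The next proposition is an instance of the usual gauge fixing argument for Maurer--Cartan elements, cf.\ \cite{GM}.

\begin{proposition}\label{prop:normal}
There is an automorphism $g=\mathrm{id}+O(\eps)$ of $\A[\![\eps]\!]$, commuting with $S$ and preserving the three gradings, such that
\[
g\,Q_\eps\,g^{-1}=Q_0+Q'\ ,\qquad Q'=\sum_{m\ge1}\eps^m(f_m)_{(0)}\ ,
\]
where each $f_m\in\F$ is $S$-invariant, of weight one and of ghost number one.
\end{proposition}

\begin{proof}
A conjugate of a zero mode by an automorphism is again a zero mode. Suppose that $Q_\eps$ has been conjugated to
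\[
Q_0+\sum_{k=1}^{m-1}\eps^k(f_k)_{(0)}+\eps^mw_{(0)}+O(\eps^{m+1})\ ,
\]
where $w\in\A$ is $S$-invariant, of weight one, ghost number one and degree $1-m$. For $m=1$ this is the definition of $Q_\eps$.

Write $w=f_m+w'$ with $f_m\in\F$ and $w'\in\A'$. The coefficient of $\eps^m$ in the square of the above operator is the zero mode of $Q_0w'$ plus an element of $\F$. It vanishes, so Lemma \ref{lem:zero} gives $Q_0w'=\pa v$ with $v\in\A'$. Since $\pa$ is injective on $\A'$, we have $Q_0v=0$. Applying \eqref{eq:acyclic} twice, we find $v',y\in\A'$ with
\[
v=Q_0v'\ ,\qquad w'-\pa v'=Q_0y\ .
\]
We can choose $y$ to be $S$-invariant, of weight one, ghost number zero and degree $-m$. Now $w'_{(0)}=[Q_0,y_{(0)}]$, and conjugation by $\exp(\eps^my_{(0)})$ removes this term. The product of these automorphisms over all $m$ converges $\eps$-adically.
\end{proof}

We call $Q'$ the \emph{residual differential}. It squares to zero, and $\pi\,(Q_0+Q')=Q'\pi$. For $z\in\A$ abbreviate
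\[
\bar z=\pi(gz)=\pi(z)+O(\eps)\ .
\]

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item $Q'\,\overline{T'}=0$.
\item Let $z=b(t)$ with $t\in\tf$, or let $z=\sum_{i,j}\kappa(a_i,a_j)\,c^i\pa c^j$ for an invariant symmetric form $\kappa$ on $\g$. Then $[Q_\eps,z_{(0)}]=0$ on $\A^\tf$, and $[Q',\bar z_{(0)}]=0$ on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ Apply $\pi g$ to $Q_\eps T'=0$.

\smallskip\noindent
2.\ In the first case $Q_\eps z=\eps J_t$, whose zero mode vanishes on $\A^\tf$. In the second case $Q_0z=0$, and $Qz$ is a multiple of $\kappa([c,c],\pa c)=\frac13\,\pa\,\kappa([c,c],c)$, where $c=\sum_ic^ia_i$. This proves the first claim. It follows that $[Q_0+Q',(gz)_{(0)}]\,u=0$ for $u\in\F$. Now apply $\pi$ and use \eqref{eq:pi}.
\end{proof}

\subsection{Embedding into free fermions}

\begin{theorem}\label{thm:embedding}
Assume (L1)--(L3) and $Q'=0$. Then there is an embedding of vertex super-algebras
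\[
\varphi:\V\longrightarrow\mathbb F:=\SF^{\ot\ell}\ot\bc_{1+k_{\ell+1}/2}\ot\cdots\ot\bc_{1+k_d/2}\ \subset\ \F\ ,
\]
and $\varphi(T)=T_\F+\pa^2u$ for some $u\in\mathbb F$.
\end{theorem}

\begin{proof}
\emph{Step 1: A homomorphism over $\Cb(\!(\eps)\!)$.}
By \eqref{eq:acyclic}, the inclusion of $\F(\!(\eps)\!)$ induces an isomorphism onto $H(\A^\tf(\!(\eps)\!),Q_0)$. It respects all products, and its inverse is induced by $\pi$. Since $g\sigma Q=\eps^{-1}Q_0\,g\sigma$, the map $\pi g\sigma$ induces a homomorphism
\[
\varphi_\eps:\V\to\F(\!(\eps)\!)\ .
\]

\smallskip\noindent
\emph{Step 2: Screening operators.}
Write $b^i=b(t_i)$ for $i\le\ell$. By Lemma \ref{lem:sym}, the operator $g\,b^i_{(0)}g^{-1}$ acts on the above cohomology. By \eqref{eq:pi} it acts as $D_i=(\overline{b^i})_{(0)}$. The $b^i_{(0)}$ anticommute with each other and annihilate $\sigma\Cc$. Hence $[D_i,D_j]=0$ and $D_i\varphi_\eps=0$ for all $i,j$.

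We claim that an automorphism of $\F[\![\eps]\!]$ which preserves the three gradings conjugates every $D_i$ to $b^i_{(0)}$. Suppose that
\[
D_i=b^i_{(0)}+\eps^m(w_i)_{(0)}+O(\eps^{m+1})\ .
\]
Introduce commuting variables $\xi_1,\dots,\xi_\ell$, and set $\delta=\sum_i\xi_i\,b^i_{(0)}$ and $w=\sum_i\xi_iw_i$. The operator $b^i_{(0)}$ is the derivative with respect to the undifferentiated ghost dual to $t_i$. So $(\F[\xi_1,\dots,\xi_\ell],\delta)$ is a Koszul complex, and it is exact in positive $\xi$-degree.

The relations $[D_i,D_j]=0$ and Lemma \ref{lem:zero} give $\delta w=\pa v$. The element $\delta v$ has ghost number $-3$ and is annihilated by $\pa$, so it is zero. Thus $v=\delta v'$ and $w-\pa v'=\delta y$, where we can take $y\in\F$ of weight one, ghost number zero and degree $-m$. This says that $(w_i)_{(0)}=[b^i_{(0)},y_{(0)}]$ for all $i$. Conjugation by $\exp(\eps^my_{(0)})$ removes these terms, and the claim follows by induction on $m$.

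We compose $\varphi_\eps$ with this automorphism and keep the notation. Its image now lies in the joint kernel $\mathbb F(\!(\eps)\!)$ of the $b^i_{(0)}$.

\smallskip\noindent
\emph{Step 3: Setting $\eps=1$.}
An element $a\in\V$ of weight $w$ has degree zero. The coefficient of $\eps^k$ in $\varphi_\eps(a)$ therefore has weight $w$ and degree $-k$. The weight spaces of $\F$ are finite-dimensional, so only finitely many coefficients are non-zero. We can thus put $\eps=1$ and obtain a unital homomorphism $\varphi:\V\to\mathbb F$. It is injective by Lemma \ref{lem:simple}.

\smallskip\noindent
\emph{Step 4: The stress tensor.}
By \eqref{eq:Tshift}, $\sigma T$ is cohomologous to $\sigma T'=T'$. The modes $T'_{(0)}$ and $T'_{(1)}$ are $\pa$ and the weight operator, and they commute with all automorphisms used above. Hence the modes $(0)$ and $(1)$ of $\varphi(T)-T_\F$ vanish on $\F$. Since $(\pa v)_{(1)}=-v_{(0)}$, two applications of Lemma \ref{lem:zero} give $\varphi(T)-T_\F=\pa^2u$, with $u\in\F$ of ghost number zero. Both $\varphi(T)$ and $T_\F$ lie in $\mathbb F$, so $\pa^2b^i_{(0)}u=0$. As $b^i_{(0)}u$ has ghost number $-1$, it is zero, and $u\in\mathbb F$.
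\end{proof}

\section{Orthosymplectic quivers and preprojective algebras}\label{sec:quivers}

Let $\Gamma$ be one of the diagrams $D_{2N}$, $E_7$, $E_8$, with Bourbaki's numbering, adjacency matrix $A$ and Coxeter number $h$. Give the nodes alternating signs $s_v=\pm1$, with $s_v=-1$ at the trivalent node. The quiver theory of type $\Gamma$ is defined as follows \cite[Sect.\,2.3]{CD}. At the node $v$ there is a space $W_v$ of dimension $2r_v$ with a non-degenerate bilinear form, which is symmetric if $s_v=1$ and antisymmetric if $s_v=-1$. The Lie algebra $\g$ is the direct sum of the corresponding orthogonal and symplectic Lie algebras, and $R=\bigoplus_{\text{edges }uv}W_u\ot W_v$. Anomaly cancellation fixes the ranks:
\begin{equation}\label{eq:balance}
(2-A)\,r=2s\ .
\end{equation}
Taking the scalar product with $r$ gives
\begin{equation}\label{eq:QS}
\sum_vr_v^2-\sum_{\text{edges}}r_ur_v=s\cdot r\ ,\qquad\text{and so}\qquad
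\dim\g-\tfrac12\dim R=s\cdot r\ .
\end{equation}

Let $B$ denote the orthogonal sum of the forms. A point of $R$ is the same as a collection of maps $x_{uv}:W_v\to W_u$, one for each ordered pair of neighbours, such that
\begin{equation}\label{eq:inv}
B(x_{uv}w,w')=s_v\,B(w,x_{vu}w')\qquad\text{for }w\in W_v\ ,\ w'\in W_u\ .
\end{equation}
It is a zero of the moment map if and only if $\sum_{u\sim v}x_{vu}x_{uv}=0$ for all $v$. These are the defining relations of the preprojective algebra $\Pi$ of $\Gamma$.

\subsection{A truncated projective module}

Let $P=\bigoplus_mP_m$ be the indecomposable projective $\Pi$-module at a node $i$, graded by path length. Write $p_m$ for the dimension vector of $P_m$, and $[v]$ for the basis vector at the node $v$. Let $\vec\Gamma$ be the quiver in which all edges point from $s=1$ to $s=-1$. We use the following known facts, see \cite{BBK,MOV} for the first two and \cite{Ringel} for the third.
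\begin{enumerate}
\item[(P1)] The socle of $P$ is simple and equal to $P_{h-2}$. For our diagrams, where the longest element of the Weyl group is $-1$, it sits at the node $i$.
\item[(P2)] $p_{-1}=0$, $p_0=[i]$, and $p_{m+1}=Ap_m-p_{m-1}$ for $0\le m\le h-2$.
\item[(P3)] As a representation of $\vec\Gamma$, $P=\bigoplus_{a\ge0}\tau^{-a}\vec P$. Here $\vec P$ is the projective representation at $i$, $\tau$ is the Auslander--Reiten translation, and the $a$-th summand is spanned by the paths with $a$ arrows opposite to $\vec\Gamma$.
\end{enumerate}

We choose $(i,k)=(N,N-1)$ for $D_{2N}$, $(2,4)$ for $E_7$, and $(1,7)$ for $E_8$. Then
\begin{equation}\label{eq:ones}
p_{k-1}=\sum_{s_v=-1}[v]\ ,\qquad p_k=\sum_{s_v=1}[v]\ .
\end{equation}
Indeed, for $E_7$ and $E_8$, (P2) shows that $p_0,\dots,p_k$ are multiplicity free, with supports
\begin{align*}
E_7:&\quad\{2\},\ \{4\},\ \{3,5\},\ \{1,4,6\},\ \{2,3,5,7\}\ ,\\
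E_8:&\quad\{1\},\ \{3\},\ \{4\},\ \{2,5\},\ \{4,6\},\ \{3,5,7\},\ \{1,4,6,8\},\ \{2,3,5,7\}\ .
\end{align*}
For $D_{2N}$, put $\theta_j=\theta_{4N-2-j}=[j]$ for $1\le j\le2N-2$, and $\theta_{2N-1}=[2N{-}1]+[2N]$. Then \eqref{eq:ones} follows from the solution of (P2),
\begin{equation}\label{eq:Dn}
p_m=\sum\theta_{N+a-b}\qquad(a+b=m\ ,\ \ 0\le a\le3N-3\ ,\ \ 0\le b\le N-1)\ .
\end{equation}

The module we need is
\[
X=P_{\ge k}\,/\,P_{>h-2-k}\ .
\]

\begin{lemma}\label{lem:form}
The dimension vector of $X$ is $r$. The spaces $X_v$ carry non-degenerate forms which satisfy \eqref{eq:inv} and pair $P_m$ with $P_{h-2-m}$. There is a sign $\eta$ such that, for each $v$, the form on $X_v$ has symmetry $\eta s_v$.
\end{lemma}

\begin{proof}
Make the dual space $P^*$ a $\Pi$-module by $x_{uv}\xi=s_v\,\xi\circ x_{vu}$. Forms on $P$ which are orthogonal sums over the nodes and satisfy \eqref{eq:inv} are then the same as homomorphisms $P\to P^*$. By (P1), $P^*$ is generated by the line $(P_{h-2})^*$ at the node $i$. Hence there is a non-degenerate form $B$ which pairs $P_m$ with $P_{h-2-m}$, and it is unique up to a scalar. The form given at $v$ by $(w,w')\mapsto s_vB(w',w)$ also satisfies \eqref{eq:inv}. It is therefore $\eta B$ with $\eta=\pm1$. The form $B$ descends to a non-degenerate form on $X$.

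In particular $p_m=p_{h-2-m}$. By (P2) and \eqref{eq:ones},
\[
(2-A)\sum_{m=k}^{h-2-k}p_m=2\,(p_k-p_{k-1})=2s\ .
\]
Since $2-A$ is invertible, \eqref{eq:balance} shows that the dimension vector is $r$.
\end{proof}

\begin{lemma}\label{lem:upper}
$\dim\End_\Pi(X)\le s\cdot r$.
\end{lemma}

\begin{proof}
Consider the representation $Y=P_k\oplus P_{k+1}$ of $\vec\Gamma$. It generates $X$ over $\Pi$, so restriction embeds $\End_\Pi(X)$ into $\Hom_{\vec\Gamma}(Y,X)$.

By (P3), $Y=\tau^{-b}\vec P$ for some $b$. As a representation of $\vec\Gamma$, the module $X$ is the direct sum of
\begin{equation}\label{eq:summands}
\tau^{-a}Y=P_{k+2a}\oplus P_{k+2a+1}\quad(0\le a<\tfrac h2-1-k)\qquad\text{and}\qquad P_{h-2-k}\ .
\end{equation}
We have $\Ext^1(Y,\tau^{-a}Y)=\Ext^1(\vec P,\tau^{-a}\vec P)=0$. The last summand is a sum of simple representations at sources, so it is injective. Hence, for each summand, the dimension of the space of homomorphisms from $Y$ is given by the Euler form.

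By \eqref{eq:ones} and (P2), $Y$ has dimension one at each source. Its dimension at a sink is the valence of the sink minus one. The Euler form of $Y$ with a dimension vector $z$ is therefore $s\cdot z$. Summing over \eqref{eq:summands} gives $\dim\Hom_{\vec\Gamma}(Y,X)=s\cdot r$.
\end{proof}

\subsection{The Lagrangian orbit}

Equip $\Cb^2$ with its standard symmetric form. Put $W_v=X_v\ot\Cb^2$, and let $x$ be given by the $\Pi$-module structure of $X\ot\Cb^2$.

\begin{proposition}\label{prop:quiver}
We have $\eta=1$, so that $x\in R$ is a zero of the moment map. Its stabiliser is
\[
\h=\End_\Pi(X)\ot\mathfrak{so}_2\ ,
\]
and $\dim\h=s\cdot r$.
\end{proposition}

\begin{proof}
Until $\eta$ is determined, let $\g$ and $R$ refer to the forms of symmetry $\eta s_v$. For either sign, $x$ is a zero of the moment map.

Decompose $\bigoplus_v\End(X_v)=\kf_+\oplus\kf_-$ into self-adjoint and skew-adjoint operators. Then $\dim\kf_\pm=\frac12\sum_vr_v(r_v\pm\eta s_v)$. By \eqref{eq:inv}, $\End_\Pi(X)=E_+\oplus E_-$ with $E_\pm\subset\kf_\pm$. Writing $\mathrm{Sym}_2$ for the symmetric $2\times2$ matrices, we have
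\[
\g=\kf_-\ot\mathrm{Sym}_2\ \oplus\ \kf_+\ot\mathfrak{so}_2\ ,\qquad
\h=E_-\ot\mathrm{Sym}_2\ \oplus\ E_+\ot\mathfrak{so}_2\ .
\]

The group $O(2)$ fixes $x$, so the map $a\mapsto ax$ is $O(2)$-equivariant. Consider the isotypic components for the trivial character and for the determinant. In $\g$ they are $\kf_-\ot1$ and $\kf_+\ot\mathfrak{so}_2$. In $R$, each of them is a symplectic subspace of dimension $\sum_{\text{edges}}r_ur_v$. Since $\g x$ is isotropic, \eqref{eq:QS} gives
\[
\dim E_\pm\ \ge\ \dim\kf_\pm-\tfrac12\sum_{\text{edges}}r_ur_v\ =\ \tfrac12(1\pm\eta)\,s\cdot r\ .
\]
On the other hand, $\dim E_++\dim E_-\le s\cdot r$ by Lemma \ref{lem:upper}, and $E_+$ contains the identity. This forces $\eta=1$, $E_-=0$ and $\dim E_+=s\cdot r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1} for the quivers]
Condition (L1) holds by Proposition \ref{prop:quiver} and \eqref{eq:QS}. Let $\nu$ act on $P_m\ot\Cb^2$ by the integer $m+1-\frac h2$. It is skew-adjoint by Lemma \ref{lem:form}. Arrows raise the path length by one, so $\nu x=x$, which is (L2). Condition (L3) holds for $S=O(2)$ and $\tf=1\ot\mathfrak{so}_2$.

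A reflection in $O(2)$ acts on $\h$ by $-1$. It thus acts by $-1$ on all elements of $\F$ of ghost number one. The $f_m$ in Proposition \ref{prop:normal} are $S$-invariant, so they vanish. Hence $Q'=0$, and Theorem \ref{thm:embedding} applies with $\ell=1$.

It remains to find the degrees in $\End_\Pi(X)$. By Proposition \ref{prop:quiver}, the graded embedding in the proof of Lemma \ref{lem:upper} is an isomorphism. So degree $2a$ occurs with multiplicity $\dim P_{k+2a}-\dim P_{k+2a+1}$ for $0\le2a<h-2-2k$, and degree $h-2-2k$ occurs with multiplicity $\dim P_k$. From (P2) and \eqref{eq:Dn} one finds:
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|l|l}
& $\dim P_k,\dots,\dim P_{h-2-k}$ & degrees\\ \hline
$D_{2N}$ & $N{+}1,\,N,\,N{+}1,\,\dots,\,N,\,N{+}1$ & $0,2,\dots,2N{-}4$, and $N{+}1$ times $2N{-}2$\\
$E_7$ & $4,3,4,4,5,4,4,3,4$ & $0,4,6,8,8,8,8$\\
$E_8$ & $4,3,4,4,5,5,5,4,5,5,5,4,4,3,4$ & $0,6,10,12,14,14,14,14$
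\end{tabular}
\end{center}
By \eqref{eq:F}, these are the weights stated in the theorem.
\end{proof}

\begin{remark}
The central charge of $\bc_j$ is $1-3(2j-1)^2$. The above weights therefore give $-4N^2(4N-3)$, $-1190$ and $-3712$. These agree with the values computed from the gauge theory in \cite[Table 1]{CD}.
\end{remark}

\section{The $USp(8)\times SO(6)$ theory}\label{sec:sporadic}

Let $U=\Cb^8$ have a symplectic basis $e_1,\dots,e_4,f_1,\dots,f_4$ with $\langle e_i,f_j\rangle=\delta_{ij}$. In this section
\[
\g=\mathfrak{sp}(U)\oplus\mathfrak{so}_6\ ,\qquad R=\Lambda_0^3U\ \oplus\ U\ot\Cb^6\ ,
\]
where $\Lambda^3_0U$ is the traceless part of $\Lambda^3U$. We have $\dim\g-\frac12\dim R=51-48=3$. That an unstable orbit should lead to $\SF^{\ot2}\ot\bc_4$ was predicted in \cite{CD}.

\subsection{The Lagrangian orbit}

Let $\lambda_1,\lambda_2,\lambda_3$ be the three cube roots of unity. Put $x'=x_++x_-$, where
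\[
x_+=e_1\wedge e_2\wedge f_4\ ,\qquad
x_-=f_1\wedge f_2\wedge e_3+\sum_{i=1}^3\lambda_i\,e_4\wedge e_i\wedge f_i\ .
\]
This is traceless because $\sum_i\lambda_i=0$. Identify $\mathfrak{sp}(U)^*$ with $S^2U$. Up to a non-zero factor, the moment map of $x'$ is the quadratic form $\xi\mapsto\frac12\langle\iota_\xi x',\iota_\xi x'\rangle$ on $U^*$. The coefficient of $e_4^2$ in this form is $\frac12\sum_i\lambda_i^2=0$, and the remaining terms are
\[
\mu=e_3f_4+(\lambda_1-\lambda_2)\,e_1e_2\ \in\ S^2L\ ,\qquad L=\mathrm{span}(e_1,e_2,e_3,f_4)\ .
\]
The subspace $L$ is Lagrangian, and $\mu$ has rank four. Next put
\[
x''=e_1\ot z_1+e_2\ot z_2+e_3\ot z_3+f_4\ot z_4\ .
\]
The $\mathfrak{so}_6$-component of the moment map of $x''$ vanishes since $L$ is isotropic. The $\mathfrak{sp}(U)$-component is proportional to the Gram matrix of the $z_i\in\Cb^6$, viewed in $S^2L$. We choose the $z_i$ so that it cancels the contribution of $x'$. Then $x=x'+x''$ is a zero of the moment map, and the $z_i$ span a non-degenerate four-dimensional subspace $Z\subset\Cb^6$.

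\begin{lemma}\label{lem:stab}
The stabiliser of $x'$ in $\mathfrak{sp}(U)$ is spanned by the diagonal element $t$ with eigenvalues $1,-1,0,0$ on $e_1,\dots,e_4$, and by the element $n$ which maps $f_3$ to $e_3$ and the other basis vectors to zero.
\end{lemma}

\begin{proof}
Both elements annihilate $x'$. Conversely, an element of the stabiliser annihilates $\mu$ and so preserves $L$. With $L'=\mathrm{span}(f_1,f_2,f_3,e_4)$ we can write it as $a+\psi$, where $a$ preserves $L$ and $L'$, and $\psi$ maps $L'$ to $L$ and annihilates $L$. Since $x_+\in\Lambda^3L$ and $x_-\in L\ot\Lambda^2L'$, the three terms $ax_+$, $ax_-$ and $\psi x_-$ vanish separately.

The first two equations show that $a$ preserves $\mathrm{span}(e_1,e_2,f_4)$ and $\mathrm{span}(e_1,e_2,e_3)$, and hence $\mathrm{span}(e_1,e_2)$. As $a\mu=0$, it is diagonal on $L$, with eigenvalues $\alpha,-\alpha,\beta,-\beta$. From $ax_+=0$ we get $\beta=0$. Thus $a\in\Cb t$.

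The coefficients of $f_3,f_1,f_2,e_4$ in $\psi x_-=0$ give
\begin{align*}
\psi e_4\wedge e_3&=0\ ,&
\psi f_2\wedge e_3&=-\lambda_1\,\psi e_4\wedge e_1\ ,\\
\psi f_1\wedge e_3&=\lambda_2\,\psi e_4\wedge e_2\ ,&
\textstyle\sum_{i=1}^3\lambda_i\,e_i\wedge\psi f_i&=0\ .
\end{align*}
By the first three equations,
\[
\psi e_4=\rho\,e_3\ ,\qquad\psi f_2=\rho\lambda_1e_1+\beta_2e_3\ ,\qquad\psi f_1=-\rho\lambda_2e_2+\beta_1e_3\ .
\]
The form $\langle\psi(-),-\rangle$ is symmetric, and $\lambda_1+\lambda_2\ne0$. Hence $\rho=0$ and $\psi f_3=\beta_1e_1+\beta_2e_2+\beta_3e_3$. The last equation now reads $\beta_i(\lambda_i-\lambda_3)=0$ for $i=1,2$. Thus $\psi\in\Cb n$.
\end{proof}

The stabiliser of $x$ in $\mathfrak{so}_6$ is $\mathfrak{so}(Z^\perp)=\Cb t_1$. By Lemma \ref{lem:stab}, $\h$ is abelian with basis $t_1,t_2,n$. Here $t_2$ acts as $t$ on $U$, with eigenvalues $-1,1,0,0$ on the $z_i$, and as zero on $Z^\perp$. This proves (L1).

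Let $\nu$ be diagonal with eigenvalues $1,1,3,1$ on the $e_i$, with eigenvalues $0,0,-2,2$ on the $z_i$, and zero on $Z^\perp$. Then $\nu x=x$, which is (L2). Condition (L3) holds for the torus $S$ with $\tf=\mathrm{span}(t_1,t_2)$. As $n$ has degree six,
\[
\F=\bc_1\ot\bc_1\ot\bc_4\ .
\]
We write $b^i,c^i$ ($i=1,2$) for the generators of the first two factors, and $b,c$ for those of the third.

\subsection{Vanishing of the residual differential}

The proof of the next proposition is given in Appendix \ref{app}.

\begin{proposition}\label{prop:nogo}
Let $f\in\F$ have weight one and ghost number one. Suppose that $d=f_{(0)}$ satisfies
\[
d^2=0\ ,\qquad d\,T_\F=0\ ,\qquad[d,b^i_{(0)}]=0=[d,(c^i\pa c^i)_{(0)}]\quad(i=1,2)\ .
\]
Then $d=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main1} for $USp(8)\times SO(6)$]
Suppose that $Q'\neq0$, and let $d$ be its first non-zero coefficient. Then $d^2=0$. The leading terms in Lemma \ref{lem:sym} give $d\,T_\F=0$ and $[d,b^i_{(0)}]=0$.

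Now take $\kappa$ in that lemma to be the trace form of $U$ or of $\Cb^6$. Both forms are diagonal in the basis $t_1,t_2,n$ of $\h$. The first is non-zero only on $t_2$, and the second is non-zero exactly on $t_1$ and $t_2$. So the two elements $\pi(z)$ span the same space as $c^1\pa c^1$ and $c^2\pa c^2$, and $d$ commutes with their zero modes.

Proposition \ref{prop:nogo} gives $d=0$, a contradiction. Hence $Q'=0$, and Theorem \ref{thm:embedding} applies with $\ell=2$.
\end{proof}

\section{Logarithmic modules}\label{sec:log}

Recall that a VOSA is \emph{rational} if all its admissible modules, that is, all weak modules with a compatible grading which is bounded below, are completely reducible.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Write $\mathbb F=\SF^{\ot\ell}\ot\mathbb F'$, where $\mathbb F'$ is the product of the $bc$-systems in Theorem \ref{thm:main1}. Through the embedding $\varphi$, the $\mathbb F$-module
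\[
M=\mathbb P^{\ot\ell}\ot\mathbb F'
\]
becomes a $\V$-module. Since $(\pa^2u)_{(1)}=0$ on every module, $\V$ and $\mathbb F$ have the same operator $L_0$ on $M$. By \eqref{eq:L0}, its generalised eigenspaces are finite-dimensional, its eigenvalues are integers bounded below, and its nilpotent part is
\[
L_0^{\mathrm{nil}}=\sum_{i=1}^\ell\eta_0^{i,+}\eta_0^{i,-}\ .
\]
Thus $(L_0^{\mathrm{nil}})^{\ell+1}=0$. Let $v\in M$ be the tensor product of the units of the exterior algebras with the vacuum of $\mathbb F'$. Then $L_0^\ell v\neq0$ and $L_0^{\ell+1}v=0$.

An endomorphism of the $\V$-submodule generated by $v$ is fixed by the image of $v$, which lies in a finite-dimensional space. This submodule is therefore a finite direct sum of indecomposable modules. On one of them $L_0$ has a Jordan block of size $\ell+1$.

Finally, $M$ is admissible. The operator $L_0^{\mathrm{nil}}$ is nilpotent, commutes with all modes of $\V$ and preserves every submodule. It thus vanishes on every simple submodule. As it does not vanish on $M$, the module $M$ is not completely reducible.
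\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:nogo}}\label{app}

We may change $f$ by total derivatives. The proof has three steps.

\medskip\noindent
\emph{Step 1: The general form of $f$.}
By Lemma \ref{lem:zero}, $b^1_{(0)}f=\pa v$. The element $b^1_{(0)}v$ has ghost number $-1$ and is annihilated by $\pa$, so it is zero. After subtracting $\pa(c^1_{(-1)}v)$ from $f$, we have $b^1_{(0)}f=0$. Next, $b^2_{(0)}f=\pa v'$, and for the same reason both $b^i_{(0)}$ annihilate $v'$. After subtracting $\pa(c^2_{(-1)}v')$, we have
\[
f\in\mathbb F=\SF\ot\SF\ot\bc_4\ .
\]

In the same way, $(c^i\pa c^i)_{(0)}f$ is the derivative of an element of $\mathbb F$. Write $\mathbb F_w$ for the weight spaces. The class of $f$ in the finite-dimensional $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module $\mathbb F_1/\pa\mathbb F_0$ is thus annihilated by both raising operators. Its homogeneous components therefore have ghost numbers $m_1,m_2\ge0$ in the first two factors, and $m=1-m_1-m_2$ in the third.

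The lowest weight in $\bc_4$ at ghost number $m$ is $m(m-7)/2$. If $m_1+m_2>0$, then $m\le0$, and the only elements of weight one are the total derivatives $\pa c^1$ and $\pa c^2$. Hence $m_1=m_2=0$, and we may take $f$ to be invariant under $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The first two factors then contribute weight at most four.

A quartic element of $\SF$ has weight at least six. The quadratic invariants have dimensions $1,1,2$ in weights $2,3,4$. So up to weight four, the invariants lie in the Virasoro subalgebra. At central charge $-2$ the universal Virasoro vertex algebra is simple, and so this subalgebra is freely generated. Let $T_1,T_2$ be the stress tensors of the two copies of $\SF$, and let $\mathcal W$ be the subalgebra they generate.

A monomial of ghost number one with five or more factors from $\bc_4$ has weight at least three, and $\mathcal W_1=0$. Integrating by parts, we obtain
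\begin{equation}
f=W\,c+K\,b\,c\,\pa c+b\,\big(\alpha\,c\,\pa^3c+\beta\,\pa c\,\pa^2c\big)\ ,\qquad W\in\mathcal W_4\ ,\ K\in\mathcal W_2\ .
\end{equation}
With the quasi-primary fields $\Lambda_i=(T_i)_{(-1)}T_i-\frac3{10}\pa^2T_i$, write
\[
W=w_1\Lambda_1+w_0\,T_1T_2+w_2\Lambda_2+\pa^2K'\ ,\qquad K'\in\mathcal W_2\ .
\]

\medskip\noindent
\emph{Step 2: Virasoro invariance.}
Since $d\,T_\F=0$, the fields $db$ and $dc$ are primary. Skew-symmetry gives
\begin{equation}\label{eq:db}
db=W-K\,b\,\pa c-\pa(K\,b\,c)+(\text{an element of }\bc_4)\ .
\end{equation}
In $\bc_4$ one has
\[
L_1(b\,c)=7\cdot\one\ ,\qquad L_1(b\,\pa c)=-6\,b\,c\ ,\qquad L_2(b\,\pa c)=10\cdot\one\ .
\]
The components of $L_1db=0$ and $L_2db=0$ in $\mathcal W\ot\one$ are therefore
\[
L_1W=7\,\pa K\ ,\qquad L_2W=(10+3\cdot7)\,K\ .
\]
On the other hand,
\[
L_1\pa^2K'=10\,\pa K'\ ,\quad L_2\pa^2K'=12K'\ ,\quad L_2\Lambda_i=\tfrac{12}5T_i\ ,\quad L_2(T_1T_2)=-T_1-T_2\ .
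\]
It follows that
\begin{equation}\label{eq:K}
K'=\tfrac7{10}K\ ,\qquad113\,K=(12w_1-5w_0)\,T_1+(12w_2-5w_0)\,T_2\ .
\end{equation}

\medskip\noindent
\emph{Step 3: Nilpotency.}
Consider the component of $d^2b=0$ in $\mathcal W_6\ot\pa c$. We work modulo normally ordered monomials with at most two factors $\pa^nT_i$, so that $\mathcal W_6$ becomes the space of cubic forms in commuting variables $T_1,T_2$. Put
\[
w=w_1T_1^2+w_0T_1T_2+w_2T_2^2\ .
\]
Cubic terms arise only from the summand $Wc$ of $f$. On the first term in \eqref{eq:db} it gives $W_{(1)}W$, whose cubic part is $2\sum_iT_i\,(\pa w/\pa T_i)^2$. On each of the next two terms, contracting $c$ with $b$ gives $-Kw$. Thus
\[
T_1\,(2w_1T_1+w_0T_2)^2+T_2\,(w_0T_1+2w_2T_2)^2=K\,w\ .
\]
Insert \eqref{eq:K} and compare the coefficients of $T_1^3$, $T_2^3$ and $T_1^2T_2$:
\begin{align*}
&w_1(88w_1+w_0)=0\ ,\qquad w_2(88w_2+w_0)=0\ ,\\
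&118\,w_0^2+445\,w_0w_1-12\,w_1w_2=0\ .
\end{align*}
If $w_1\ne0$, then $w_0=-88w_1$ and $w_2\in\{0,w_1\}$, which contradicts the third equation. So $w_1=0$, and then $w_0=0$ and $w_2=0$. By \eqref{eq:K}, $K=0$ and $W=0$.

We are left with $dc=\alpha\,c\,\pa^3c+\beta\,\pa c\,\pa^2c$, for which
\[
L_1dc=-(12\alpha+6\beta)\,c\,\pa^2c\ ,\qquad L_2dc=(18\beta-48\alpha)\,c\,\pa c\ .
\]
Both expressions vanish, so $\alpha=\beta=0$ and $d=0$. \qed

\end{document}
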